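\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diag}{diag}
\newcommand{\jq}{\mathbf{j}}

\begin{document}

\title{The Number of Layers in Perfect Rateless Codes for Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A layered rateless code sends $M$ linear combinations of $L$ base codewords, and is perfect if successive decoding achieves capacity from every prefix of these blocks. We study how small $L$ can be. We show by construction that $1+M(M-1)/2$ layers suffice at every rate, with real weights, for any nested profile of channel gains. For some profiles no fewer will do, and on the time-invariant channel at least $(2/3-o(1))M^{3/2}$ layers are needed at high rates. At low rates we show that the minimum $L=M$ is attained for every $M$, with a single base code, if the weights are $2\times2$ blocks of Alamouti form. This is the quaternionic form of a conjecture of Erez, Trott, and Wornell. We also construct perfect codes of every range and rate for time-varying channels with feedback.
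\end{abstract}

\section{Introduction}

Rateless codes allow a transmitter that does not know the signal-to-noise ratio (SNR) to keep sending redundancy until the receiver can decode. For the additive white Gaussian noise (AWGN) channel, Erez, Trott, and Wornell \cite{ETW} showed how to assemble them from ordinary fixed-rate codes. Each of $M$ redundancy blocks is a weighted sum of the same $L$ base codewords, called layers, which the receiver decodes one at a time. The code is \emph{perfect}, with ceiling rate $R$, if for every $m\le M$ it can be decoded from $m$ blocks as soon as the capacity of the channel reaches $R/m$.

The number of layers is the number of decoding stages, and so governs the complexity of the receiver. It cannot be less than $M$. The main result of \cite{ETW} gives perfect codes with $L=M=2$ at every rate, and with $L=M=3$ exactly when $R\le 6\log_2((3+\sqrt5)/2)\approx8.33$ b/s/Hz. It is conjectured there that for every $M$, perfect codes with $L=M$ exist at some positive rates.

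Our main result is that the number of layers need not depend on the rate at all: $1+M(M-1)/2$ layers always suffice (Theorem~\ref{t:upper}). The construction adds one block at a time, and makes room for it by splitting a few layers into parts of unequal rates. It applies to any nested profile of channel gains, and for this class the bound is exactly optimal. On the time-invariant channel, too, no linear number of layers can serve at all rates: at least $(2/3-o(1))M^{3/2}$ are needed (Theorem~\ref{t:lower}).

At low rates the situation is different. We show that exactly $M$ layers of equal rate suffice, for every $M$, when the weights are quaternions acting on pairs of symbols (Theorem~\ref{t:quat}). Each layer still sees a scalar AWGN channel, so the base code and the number of decoding stages are those of the conjecture. We do not settle the conjecture for scalar complex weights, nor do we close the gap between $M^{3/2}$ and $M^2$ for the time-invariant channel.

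The paper is organized as follows. Section~\ref{s:back} reviews related work, and Section~\ref{s:model} sets up the model. Section~\ref{s:example} gives a three-block example, which Section~\ref{s:upper} generalizes. Section~\ref{s:lower} develops the lower bounds, and Section~\ref{s:quat} the codes with $L=M$. Section~\ref{s:tv} treats time-varying channels with feedback, and Section~\ref{s:conc} concludes. Two longer arguments are deferred to the appendices.

\section{Background}
\label{s:back}

Beyond the cases above, \cite{ETW} reports a calculation of Hitron giving perfect codes with $L=M=4$ for $R\le10.549757$, along with numerical evidence for $M\le10$. It also constructs near-perfect codes for all $M$, whose loss vanishes only as $L\to\infty$.

One subsequent line of work treats the problem as multicasting over multiantenna channels, to be solved by triangularizing several matrices jointly. This is exact for two receivers \cite{KKEW}. Khina, Hitron, Livni, and Erez \cite{KHE,KLHE} recover the threshold $8.33$ in this way. They also handle any number of receivers by processing many channel uses together, at an edge loss that tends to zero. The use of orthogonal designs across pairs of symbols in this setting appears already in \cite{KHE}.

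A second relevant line concerns the squared moduli of the entries of unitary matrices. As $R\to0$, a perfect code with $L=M$ approaches a normalized complex Hadamard matrix, and one would like to perturb away from such a matrix. However, the linearized problem at the Fourier matrix is singular whenever $M$ is composite \cite{TZ}. For $M=4$, some perturbations of the moduli are attained by no unitary matrix \cite{BEKTZ}. Chterental and \DJ okovi\'c \cite{CD} showed by computation that this obstruction disappears for $4\times4$ quaternionic matrices. We remove it in every order.

Finally, for time-varying channels with SNR feedback, \cite{ETW} (see also \cite{ETW08}) gives a perfect code with $M=2$ and $L=3$ for $R<\log_2(2+\sqrt5)$, and asymptotically perfect codes in general.

\section{Channel and System Model}
\label{s:model}

Logarithms are to base 2, $\dagger$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or spectral norm. Block $k$ is received as $y_k=\beta_kx_k+z_k$, where the noise is white circular Gaussian of unit variance, the input power is at most one, and only the receiver knows $\beta_k$. We call $1/|\beta_k|^2$ the \emph{noise level} of the block.

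\emph{Receiver $m$} must decode from blocks $1,\dots,m$, which it sees at noise levels $a_{m,1},\dots,a_{m,m}$. These levels form a \emph{nested profile} of ceiling rate $R>0$ if
\begin{equation}
\sum_{k=1}^m\log\Bigl(1+\frac1{a_{m,k}}\Bigr)=R,\quad a_{m,k}\ge a_{m-1,k}\ \ (k<m).
\label{e:profile}
\end{equation}
The case of primary interest is the \emph{time-invariant} channel, for which $a_{m,k}=1/(2^{R/m}-1)$.

The blocks are $x_m=\sum_{l=1}^Lg_{ml}c_l$. Here $c_l$ is a unit-power codeword from a base code of rate $R_l>0$, with $\sum_lR_l=R$, and the rows of $G=[g_{ml}]$ have norm at most one. Layers are decoded in the order $L,\dots,1$, by minimum mean-square error combining and cancellation. As in \cite{ETW}, we take the base codes to be capacity-achieving Gaussian codes, so that only the loss due to the architecture is measured.

Let $G_{m,l}$ be the upper-left $m\times l$ submatrix of $G$, let $A_m=\diag(a_{m,1},\dots,a_{m,m})$, and put
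\[
I_{m,l}=\log\det\bigl(I+A_m^{-1}G_{m,l}G_{m,l}^\dagger\bigr),\qquad I_{m,0}=0 .
\]
If $g$ is the last column of $G_{m,l}$, receiver $m$ sees layer $l$ at
\begin{equation}
\mathrm{SNR}_{m,l}=g^\dagger\bigl(A_m+G_{m,l-1}G_{m,l-1}^\dagger\bigr)^{-1}g,
\label{e:snr}
\end{equation}
and $\log(1+\mathrm{SNR}_{m,l})=I_{m,l}-I_{m,l-1}$. Lowering a noise level can only increase \eqref{e:snr}.

The code is \emph{perfect} if $R_l\le I_{m,l}-I_{m,l-1}$ for all $m$ and $l$. By Hadamard's inequality $I_{M,L}\le R$, with equality only if the rows of $G$ are orthonormal, and likewise $I_{m,L}\le R$ for each $m$. Hence the code is perfect if and only if
\begin{equation}
GG^\dagger=I,\qquad I_{m,l}=\lambda_l\ \text{ for all } m,l,
\label{e:perfect}
\end{equation}
where $\lambda_l=R_1+\dots+R_l$. In particular $L\ge M$. When $L=M$ on the time-invariant channel, the case $m=M$ of \eqref{e:perfect} forces equal rates. When $L>M$ the rates are free, and we will use this freedom.

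\section{Motivating Example}
\label{s:example}

Consider three blocks on the time-invariant channel, where three layers fail for $R$ above the threshold $8.33$. Let $x=2^{R/6}$, $p=(x^3+1)^{-1/2}$, and $q=\sqrt{1-p^2}$. The two-block code of \cite{ETW} has columns $(p,q)$ and $(q,-p)$.

Split each column into two parallel columns, carrying fractions $f$ and $f'=1-f$ of its power. Receivers 1 and 2 see the same SNR on each original layer, so they also agree on each part. Now give the two parts opposite signs in a third row:
\[
G=\begin{bmatrix}
p\sqrt f& p\sqrt{f'}& q\sqrt f& q\sqrt{f'}\\
q\sqrt f& q\sqrt{f'}& -p\sqrt f& -p\sqrt{f'}\\
c\sqrt{f'}& -c\sqrt f& d\sqrt{f'}& -d\sqrt f
\end{bmatrix}.
\]
With $f=1/(x^2+1)$, $c=(x+1)^{-1/2}$, and $d=\sqrt{1-c^2}$, the rows are orthonormal. Direct evaluation shows that for each $m$, the values of $2^{I_{m,l}}$ for $l=1,\dots,4$ are
\[
\frac{x^2(x+1)}{x^2+1},\qquad x^3,\qquad \frac{x^5(x+1)}{x^2+1},\qquad x^6 .
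\]
Thus four layers give a perfect code at every rate.

Splitting every layer for each new block would double $L$ each time. We show next that block $m$ requires only $m-1$ splits.

\section{Perfect Rateless Codes at Every Rate}
\label{s:upper}

\begin{theorem}
\label{t:upper}
For every $M$, every $R>0$, and every nested profile, there is a perfect code with a real matrix $G$ and $L\le1+M(M-1)/2$.
\end{theorem}

We begin with the standard identities of recursive least squares \cite{KSH}. Divide the rows of a matrix into two groups, so that its $l$th column consists of $g_l$ stacked on $h_l$. Let $A'$ and $A''$ be positive diagonal matrices of the corresponding sizes. Define
\begin{align*}
J_l&=A'+\sum_{j\le l}g_jg_j^\dagger,\qquad K_l=J_l^{-1}\sum_{j\le l}g_jh_j^\dagger,\\
T_l&=A''+\sum_{j\le l}h_jh_j^\dagger-K_l^\dagger J_lK_l .
\end{align*}
Thus $T_l$ is a Schur complement. If $Q_l$ is the sum of the outer products of the first $l$ columns, then
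\begin{equation}
\det\bigl(\diag(A',A'')+Q_l\bigr)=\det J_l\,\det T_l .
\label{e:schur}
\end{equation}

\begin{lemma}
\label{l:rls}
Put $\gamma_l=g_l^\dagger J_{l-1}^{-1}g_l$ and
\[
u_l=\frac{J_{l-1}^{-1}g_l}{\sqrt{1+\gamma_l}},\qquad e_l=\frac{h_l-K_{l-1}^\dagger g_l}{\sqrt{1+\gamma_l}} .
\]
Then $J_l^{-1}=J_{l-1}^{-1}-u_lu_l^\dagger$, $K_l=K_{l-1}+u_le_l^\dagger$, and $T_l=T_{l-1}+e_le_l^\dagger$.
\end{lemma}

\begin{IEEEproof}
The first identity is the Sherman--Morrison formula, which also gives $J_l^{-1}g_l=J_{l-1}^{-1}g_l/(1+\gamma_l)$. Let $r=h_l-K_{l-1}^\dagger g_l$. Then $J_lK_l=J_lK_{l-1}+g_lr^\dagger$, which gives the second. Block elimination by $K_{l-1}$ turns $\diag(A',A'')+Q_l$ into $\diag(J_{l-1},T_{l-1})$ plus the outer product of $g_l$ stacked on $r$. Its Schur complement is $T_{l-1}+(1-g_l^\dagger J_l^{-1}g_l)rr^\dagger$, which gives the third.
\end{IEEEproof}

Now suppose that $G$ has $m-1$ rows and is perfect for receivers $1,\dots,m-1$. Let $g_l$ be its columns and $s_l=2^{R_l}-1$. Form $J_l$, $\gamma_l$, and $u_l$ with $A'=\diag(a_{m,1},\dots,a_{m,m-1})$. Since $A'\succeq A_{m-1}$, \eqref{e:snr} gives $\gamma_l\le s_l$. We may therefore define
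\[
\sigma_0=a_{m,m},\quad \sigma_l=\sigma_{l-1}\frac{1+s_l}{1+\gamma_l},\quad w_l=\sqrt{\sigma_l-\sigma_{l-1}}\;u_l .
\]

\begin{lemma}
\label{l:row}
If $\sum_l\zeta_lw_l=0$ for some $\zeta_l$ of modulus one, then a row can be appended to $G$ so that it becomes perfect for receivers $1,\dots,m$. The row is real if $G$ and the $\zeta_l$ are.
\end{lemma}

\begin{IEEEproof}
Take $A''=a_{m,m}$, and choose the new entries $h_1,h_2,\dots$ in turn so that $e_l=\bar\zeta_l\sqrt{\sigma_l-\sigma_{l-1}}$. By Lemma~\ref{l:rls}, $T_l=\sigma_l$. By \eqref{e:schur},
\[
2^{I_{m,l}-I_{m,l-1}}=(1+\gamma_l)\,\sigma_l/\sigma_{l-1}=1+s_l ,
\]
so $I_{m,l}=\lambda_l$. Moreover $K_L=\sum_l\zeta_lw_l=0$, so the new row is orthogonal to the old ones. Comparing $I_{m,L}=R$ with \eqref{e:profile} shows that it has norm one.
\end{IEEEproof}

Suitable $\zeta_l$ need not exist. The next lemma shows how splitting a layer relaxes the requirement.

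\begin{lemma}
\label{l:split}
Let $0=f_0<\dots<f_n=1$, and replace the column $g_l$ by the $n$ columns $\sqrt{f_i-f_{i-1}}\,g_l$. The code remains perfect for receivers $1,\dots,m-1$, the new layers having rates $\log\frac{1+f_is_l}{1+f_{i-1}s_l}$. The vectors $w_j$ of the other layers are unchanged, and $w_l$ is replaced by the vectors
\[
\bigl(\varphi_l(f_i)-\varphi_l(f_{i-1})\bigr)w_l,\qquad \varphi_l(f)=\frac{f(1+\gamma_l)}{1+f\gamma_l}.
\]
\end{lemma}

\begin{IEEEproof}
Drop the subscript from $g_l$, $s_l$, and $\gamma_l$. Including a fraction $f$ of $gg^\dagger$ multiplies the determinant of each of the first $m-1$ receivers by $1+fs$, which proves the first claim. At that point $J$ and $\sigma$ have the values
\[
J(f)=J_{l-1}+fgg^\dagger,\qquad \sigma(f)=\sigma_{l-1}\frac{1+fs}{1+f\gamma}.
\]
At $f=1$ these are $J_l$ and $\sigma_l$, so the other layers are unaffected. For the part running from $f$ to $f'$, put
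\[
\Delta=\frac{f'-f}{(1+f\gamma)(1+f'\gamma)}.
\]
Then $\sigma(f')-\sigma(f)=\sigma_{l-1}(s-\gamma)\Delta$. Since $J(f)^{-1}g=J_{l-1}^{-1}g/(1+f\gamma)$, the vector $u$ of this part is $\sqrt\Delta\,J_{l-1}^{-1}g$. Its vector $w$ is thus $\Delta\sqrt{\sigma_{l-1}(s-\gamma)}\,J_{l-1}^{-1}g$. The whole layer has $\Delta=1/(1+\gamma)$, and $(1+\gamma)\Delta=\varphi_l(f')-\varphi_l(f)$.
\end{IEEEproof}

It remains to choose the layers to split. We use the vertex argument familiar from discrepancy theory \cite{BF}.

\begin{IEEEproof}[Proof of Theorem~\ref{t:upper}]
For one block take $G=[1]$. Given a real perfect code for $m-1$ blocks, consider the polytope
\[
\Bigl\{t\in[-1,1]^L:\ \sum_lt_lw_l=0\Bigr\}.
\]
It contains the origin, so it has a vertex $t$. The vectors $w_l\in\mathbb R^{m-1}$ with $|t_l|<1$ are linearly independent, since otherwise $t$ could be moved both ways along a dependence. Hence there are at most $m-1$ of them.

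If $|t_l|=1$, put $\zeta_l=t_l$. Otherwise, as $\varphi_l$ increases continuously from 0 to 1, there is an $f\in(0,1)$ with $\varphi_l(f)=(1+t_l)/2$. Split layer $l$ at $f$, and give its parts the signs $+1$ and $-1$. By Lemma~\ref{l:split} they contribute $(2\varphi_l(f)-1)w_l=t_lw_l$. The contributions of all layers sum to zero, so Lemma~\ref{l:row} supplies row $m$. The final number of layers is at most $1+\sum_{m=2}^M(m-1)$.
\end{IEEEproof}

A vertex can be found by repeated Gaussian elimination. The design therefore takes a number of arithmetic operations and square roots that is polynomial in $M$ and independent of $R$.

\section{Lower Bounds on the Number of Layers}
\label{s:lower}

We now show that at high rates many splits are unavoidable, whatever complex weights and layer rates are used. Write $x^+=\max(x,0)$.

\begin{theorem}
\label{t:lower}
Fix $M\ge2$. For all sufficiently large $R$:
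\begin{enumerate}
\item[(a)] every perfect code for the time-invariant channel has
\[
L\ge\sum_{i\ge1}\bigl(M-i(i-1)\bigr)^+=\tfrac23M^{3/2}+O(M);
\]
\item[(b)] there is a nested profile for which every perfect code has $L\ge1+M(M-1)/2$.
\end{enumerate}
\end{theorem}

Both parts concern one family of profiles. Let $\tau_2>\dots>\tau_M>0$, put $\eta_1=0$ and $\eta_m=(m-1)\tau_m$, and assume $\eta_1<\dots<\eta_M<1$. Define a nested profile by
\begin{equation}
\log\Bigl(1+\frac1{a_{m,k}}\Bigr)=
\begin{cases}(1-\eta_m)R,&k=1,\\ \tau_mR,&2\le k\le m.\end{cases}
\label{e:family}
\end{equation}
The choice $\tau_m=1/m$ gives the time-invariant channel.

The reason for the bound is as follows. As layers accumulate, the eigenvalues associated with the early blocks rise through the noise level of a later receiver. A layer that carries an eigenvalue from far below that level to far above it correlates the early and late rows. In certain cases the other layers cannot undo this, so a layer boundary must fall at the crossing. Appendix~\ref{a:lower} makes this precise and proves the following.

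\begin{proposition}
\label{p:forced}
Suppose that $L$-layer perfect codes for \eqref{e:family} exist along a sequence $R\to\infty$, and that $\lambda_l/R\to b_l$ for each $l$. Then $\{b_1,\dots,b_{L-1}\}$ contains
\begin{enumerate}
\item[(i)] $\eta_m$, for $2\le m\le M$;
\item[(ii)] $\eta_i-\tau_m$, whenever $2\le i<m\le M$ and $\tau_m<\eta_i-\eta_{i-1}$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{t:lower}]
The points in (ii) lie in $(\eta_{i-1},\eta_i)$, so all the listed points are distinct. If a bound failed for arbitrarily large $R$, we could pass to a subsequence with $L$ constant and each $\lambda_l/R$ convergent. It therefore suffices to count the points, since $L$ exceeds their number.

For $\tau_m=1/m$ the condition in (ii) reads $m>i(i-1)$. This gives $L\ge M+\sum_{i\ge2}(M-i(i-1))^+$, which is (a).

For (b), take $\tau_m=(1-\delta_m)/M$ with $\delta_m=m!/(M+1)!$. For $2\le i\le M$,
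\[
M(\eta_i-\eta_{i-1})=1-(i-1)\delta_i+(i-2)\delta_{i-1}>1-\delta_{i+1}\ge0 .
\]
Thus the $\eta_i$ increase, $\eta_M<1$, and the condition in (ii) holds for every pair $i<m$. There are $(M-1)+\binom{M-1}2=M(M-1)/2$ points.
\end{IEEEproof}

On the time-invariant channel, the least number of layers that serves at all rates is therefore exactly 4 for $M=3$, and is 6 or 7 for $M=4$. For every $M\ge3$, the choice $L=M$ fails at high rates.

The proposition also shows why unequal rates matter. With equal rates $b_l=l/L$, and (i) requires each $1-1/m$ to have this form. An equal-rate design with a fixed number of layers can thus serve at all rates only if $L$ is a multiple of $\operatorname{lcm}(1,\dots,M)$, which is exponential in $M$.

\section{Existence of Perfect Codes with $M$ Layers}
\label{s:quat}

We return to the time-invariant channel and consider low rates. Group the symbols of each codeword into consecutive pairs, and let each weight $g_{ml}$ act on a pair as a matrix of the Alamouti form \cite{Alamouti}
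\begin{equation}
\begin{bmatrix}\alpha&\alpha'\\-\bar\alpha'&\bar\alpha\end{bmatrix}.
\label{e:alamouti}
\end{equation}
These matrices represent the quaternions $\alpha+\alpha'\jq$, where $\jq^2=-1$ and $\jq z=\bar z\jq$ for complex $z$. So $G$ is now a quaternion matrix. We write $\hat G$ for its complex form, which has twice the size.

The decoding task is unchanged. Matrices made of blocks \eqref{e:alamouti} are closed under sums, products, adjoints, and inverses. Hence \eqref{e:snr}, evaluated for $\hat G$, is a Hermitian matrix of the form \eqref{e:alamouti}, and so equals $sI_2$ for a real $s$. After combining, the two symbols of a pair therefore have no crosstalk, uncorrelated noise, and the same SNR $s$. The layer sees a scalar AWGN channel, and it multiplies the receiver's determinant by $(1+s)^2$. As before, $L\ge M$ is necessary.

\begin{theorem}
\label{t:quat}
For every $M$ there is an $R_0(M)>0$ such that for all $0<R\le R_0(M)$, there is a perfect code for the time-invariant channel with quaternion weights and exactly $M$ layers, each of rate $R/M$.
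\end{theorem}

We may assume $M\ge2$. We seek a unitary quaternion matrix $G$ at which the functions
\[
\Phi_{m,l}(G,R)=\frac m{2R}\log\det\bigl(I+(2^{R/m}-1)\hat G_{m,l}\hat G_{m,l}^\dagger\bigr)-\frac{ml}M
\]
vanish, where $\hat G_{m,l}$ is the complex form of $G_{m,l}$. Unitarity takes care of $m=M$ and of $l=M$, so let $\Phi$ collect the $(M-1)^2$ functions with $m,l<M$. It extends analytically to $R=0$, where
\begin{equation}
\Phi_{m,l}(G,0)=\sum_{k\le m,\ n\le l}\bigl(|g_{kn}|^2-1/M\bigr).
\label{e:zero}
\end{equation}

The unitary Fourier matrix $F$ is a zero of \eqref{e:zero}, but in general a singular one. We therefore expand to second order and look for a regular zero of the expansion, a standard device \cite[Ch.~20]{AS}. Let $X$ be a complex skew-Hermitian matrix and $Y$ a complex symmetric matrix. Then $t^2X+tY\jq$ is skew-Hermitian for real $t$, so
\begin{align*}
G(t,X,Y)&=\exp(t^2X+tY\jq)\,F\\
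&=F+tY\bar F\jq+t^2\bigl(X-\tfrac12YY^\dagger\bigr)F+O(t^3)
\end{align*}
is unitary. Its entries have squared moduli $1/M+t^2E_{kn}+O(t^3)$, where
\begin{equation}
E_{kn}(X,Y)=|(Y\bar F)_{kn}|^2+\operatorname{Re}\bigl[\bar F_{kn}\bigl((2X-YY^\dagger)F\bigr)_{kn}\bigr].
\label{e:E}
\end{equation}
By unitarity, $E$ takes values in the space $\mathcal Z$ of real $M\times M$ matrices with zero row and column sums. The following is proved in Appendix~\ref{a:quat}, with an explicit $Y_0$ supported on two adjacent antidiagonals.

\begin{proposition}
\label{p:regular}
For every $M\ge2$ there is a point $(X_0,Y_0)$ at which $E$ vanishes and its differential maps onto $\mathcal Z$.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{t:quat}]
Put
\[
\Psi(t,X,Y)=t^{-2}\,\Phi\bigl(G(t,X,Y),\,t^3\bigr).
\]
By \eqref{e:zero} and the expansion above, $\Psi$ extends analytically to $t=0$. There it equals the array of upper-left partial sums of $E(X,Y)$. Taking these sums is an isomorphism from $\mathcal Z$ onto $\mathbb R^{(M-1)^2}$. By Proposition~\ref{p:regular} and the implicit function theorem, $\Psi(t,\cdot,\cdot)$ has a zero for every sufficiently small $t>0$. This zero is a perfect code of ceiling rate $R=t^3$.
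\end{IEEEproof}

The proof gives no explicit value of $R_0(M)$. Some restriction on the rate is needed. Indeed, every $3\times3$ unitary quaternion matrix can be made complex by multiplying its rows and columns by unit quaternions \cite{CD}. This leaves $\Phi$ unchanged, so for $M=3$ the threshold $8.33$ persists.

\section{Extensions to Time-Varying Channels}
\label{s:tv}

Suppose now that the weights are complex scalars, and that the nonzero gains $\beta_1,\beta_2,\dots$ are arbitrary, with $\beta_m$ reported to the encoder after block $m$. As in \cite{ETW}, a code is perfect if it can be decoded from $m\le M$ blocks whenever $\sum_{k\le m}\log(1+|\beta_k|^2)\ge R$. The layers must now be fixed before the gains are known, so the splits cannot be tailored to them.

\begin{theorem}
\label{t:tv}
For every $M$ and $R$, there is a perfect code for the time-varying channel with feedback having $L=3^{M-1}L_0$ layers of equal rate, where $L_0=\lceil R/\log(2+\sqrt5)\rceil$.
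\end{theorem}

\begin{IEEEproof}
If decoding is not yet possible after $m-1$ blocks, put $a_{m,k}=1/|\beta_k|^2$ for $k<m$, and define $a_{m,m}$ by the equality in \eqref{e:profile}. This profile is nested, because $1/|\beta_{m-1}|^2>a_{m-1,m-1}$. By the monotonicity of \eqref{e:snr}, it suffices to be perfect for this profile, with row $m$ chosen from $\beta_1,\dots,\beta_{m-1}$ alone.

Begin by splitting $G=[1]$ into $L_0$ layers of equal rate. Before adding each further row, split every layer into three of equal rate. By Lemma~\ref{l:split}, the fractions involved depend only on the rates. Each row can therefore be sent at once in its final, fully split form.

Consider the splitting of layer $l$. Put $\rho=2^{R_l/3}$, so that $\rho\le(1+\sqrt5)/2$ and $f_i=(\rho^i-1)/s_l$. The three parts have vectors $\Delta_iw_l$, where $\Delta_i=\varphi_l(f_i)-\varphi_l(f_{i-1})$. With $\theta=\gamma_l/s_l\in[0,1]$,
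\[
\frac{\Delta_{i+1}}{\Delta_i}=\rho\,\frac{1-\theta+\theta\rho^{i-1}}{1-\theta+\theta\rho^{i+1}}\in[\rho^{-1},\rho],\qquad i=1,2 .
\]
Since $\rho^{-1}+\rho^{-2}\ge1$, no $\Delta_i$ exceeds the sum of the other two. There are thus phases with $\sum_i\zeta_i\Delta_i=0$. Choosing them for every layer, we obtain the next row from Lemma~\ref{l:row}.
\end{IEEEproof}

For $M=2$ and $L_0=1$ this recovers the three-layer result of \cite{ETW}, with the same rate threshold.

\section{Concluding Remarks}
\label{s:conc}

The number of layers needed for perfect rateless coding is bounded independently of the rate, and its worst case over nested profiles is exactly $1+M(M-1)/2$. Several questions remain.

First, for the time-invariant channel at high rates, the exponent of $M$ lies between $3/2$ and $2$. Proposition~\ref{p:forced} controls only the crossings with $m>i(i-1)$, and a quadratic bound would require control of the others.

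Second, the conjecture of \cite{ETW} with scalar complex weights remains open for general $M$. In that setting there are as many equations as essential unknowns, and the spare directions $Y$ on which our proof relies are absent.

Finally, it would be useful to know how $R_0(M)$ can grow with $M$, and whether polynomially many layers suffice in Theorem~\ref{t:tv}.

\appendices

\section{Forced Layer Boundaries}
\label{a:lower}

We first quantify how much of the correlation created by one layer the others can cancel.

\begin{lemma}
\label{l:cancel}
In the setting of Lemma~\ref{l:rls}, suppose that the matrix has orthonormal rows, and that $A'=aI$ and $A''=a''I$. For $1\le l\le k\le L$ put
\[
\varepsilon=\frac{\det T_{l-1}}{\det T_l},\qquad D=\frac{\det T_k}{\det T_l},\qquad \kappa_j=a\|J_j^{-1}\| .
\]
Then
\begin{equation}
(1-\varepsilon)\sqrt{\kappa_{l-1}-\kappa_l}\le\sqrt\varepsilon+\sqrt{D\kappa_l}+\sqrt{\varepsilon\kappa_k/a''},
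\label{e:cancel}
\end{equation}
and the last term may be omitted if $k=L$.
\end{lemma}

\begin{IEEEproof}
Let $\xi$ be a unit eigenvector for the largest eigenvalue of $J_{l-1}^{-1}$. Then $a|\xi^\dagger u_l|^2\ge\kappa_{l-1}-\kappa_l$. Let $v=T_l^{-1}e_l$. Since $T_{l-1}=T_l-e_le_l^\dagger$, we have
\[
e_l^\dagger v=v^\dagger T_lv=1-\varepsilon,\qquad v^\dagger T_{l-1}v=\varepsilon(1-\varepsilon)\le\varepsilon .
\]
Since $T_{l-1}\succeq a''I$, also $\|v\|^2\le\varepsilon/a''$.

Orthogonality of the rows gives $K_L=0$, so $\sum_j(\xi^\dagger u_j)(e_j^\dagger v)=0$. We bound the term $j=l$ by the others, applying the Cauchy--Schwarz inequality on three ranges. The sums of squares telescope by Lemma~\ref{l:rls}, and are bounded as follows:
\[
\begin{array}{c|cc}
&\sum|\xi^\dagger u_j|^2&\sum|e_j^\dagger v|^2\\ \hline
j<l&1/a&\varepsilon\\
l<j\le k&\kappa_l/a&D\\
j>k&\kappa_k/a&\varepsilon/a''
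\end{array}
\]
In the second line we used that $T_k\succeq T_l$ implies $T_k\preceq DT_l$. In the third we used $T_L-T_k\preceq T_L-T_0=I$. Multiplying through by $\sqrt a$ gives \eqref{e:cancel}.
\end{IEEEproof}

We now prove Proposition~\ref{p:forced}. Limits are taken along the given sequence, and $x\doteq y$ means $\log(x/y)=o(R)$. Note that $0=b_0\le\dots\le b_L=1$. By \eqref{e:perfect} for receiver 1, the first $j$ entries of row 1 have energy
\[
q_j=\frac{2^{\lambda_j}-1}{2^R-1}\le2^{\lambda_j-R},
\]
and $q_j\doteq2^{-(1-b_j)R}$ if $b_j>0$.

\subsection*{The Points in (i)}

Suppose $\eta_m$ is missed, so that $b_{l-1}<\eta_m<b_l$ for some $l$. Apply Lemma~\ref{l:cancel} with $k=L$, taking row 1 as the first group and rows $2,\dots,m$ as the second, at the noise levels of receiver $m$. Then $a\doteq2^{-(1-\eta_m)R}$ and $J_j=a+q_j$. Hence $\kappa_{l-1}\to1$ and $\kappa_l\doteq2^{-(b_l-\eta_m)R}$.

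By \eqref{e:perfect} and \eqref{e:schur}, $\det T_j=2^{\lambda_j}\det A_m/J_j$. It follows that $\varepsilon\doteq2^{-(\eta_m-b_{l-1})R}$ and $D\doteq1$. The left side of \eqref{e:cancel} thus tends to 1 and the right side to 0, a contradiction.

\subsection*{The Points in (ii)}

For $m\ge2$ write $a_m=a_{m,2}\doteq2^{-\tau_mR}$. Let $Q_j^{(m)}$ be the principal submatrix of $G_{m,j}G_{m,j}^\dagger$ on rows $2,\dots,m$, and note that $Q_j^{(m)}\preceq I$. By Fischer's inequality, discarding block 1 lowers $I_{m,j}$ by an amount between 0 and $\log(1+q_j/a_{m,1})$. This is $o(R)$ if $b_j\le\eta_m$. Hence
\begin{equation}
\det\bigl(I+Q_j^{(m)}/a_m\bigr)\doteq2^{b_jR}\qquad\text{if } b_j\le\eta_m .
\label{e:drop}
\end{equation}

Fix $i\ge2$. By (i) and $b_0=\eta_1$, there are indices $k_0<k$ with $b_{k_0}=\eta_{i-1}$ and $b_k=\eta_i$. We first determine the spectrum of $Q_j^{(i)}$ for $k_0\le j\le k$.

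If $i\ge3$, apply \eqref{e:drop} to $Q_{k_0}^{(i-1)}$. It has $i-2$ eigenvalues, each at most 1, and $\eta_{i-1}=(i-2)\tau_{i-1}$. So each of them is $\doteq1$. By monotonicity in $j$ and Cauchy interlacing, every eigenvalue of $Q_j^{(i)}$ other than the smallest one, $\nu_j$, is $\doteq1$. For $i=2$ this statement is vacuous. Applying \eqref{e:drop} to $Q_j^{(i)}$ now gives
\begin{equation}
a_i+\nu_j\doteq2^{-(\eta_i-b_j)R},\qquad k_0\le j\le k .
\label{e:nu}
\end{equation}

Let $m>i$ satisfy $\tau_m<\eta_i-\eta_{i-1}$, and suppose $\theta=\eta_i-\tau_m$ is missed. Then $b_{l-1}<\theta<b_l$ for some $l$ with $k_0<l\le k$. Apply Lemma~\ref{l:cancel} to rows $2,\dots,m$, with rows $2,\dots,i$ as the first group and $a=a''=a_m$. Then $\kappa_j=a/(a+\nu_j)$ and $\det J_j\doteq a+\nu_j$.

By \eqref{e:nu} and $b_{l-1}<\theta$, we have $\nu_{l-1}/a\to0$, so $\kappa_{l-1}\to1$. For $l\le j\le k$ we have instead $a+\nu_j\doteq2^{-(\eta_i-b_j)R}$, because $a\ge a_i$ and $b_j>\theta$. Hence
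\[
\kappa_l\doteq2^{-(b_l-\theta)R},\qquad \kappa_k/a''\doteq1 .
\]
Since $b_j\le\eta_i<\eta_m$, \eqref{e:schur} and \eqref{e:drop} give $\det T_j\doteq a^{m-1}2^{b_jR}/(a+\nu_j)$ for $k_0\le j\le k$. Therefore
\[
\varepsilon\doteq2^{-(\theta-b_{l-1})R},\qquad D\doteq1 .
\]
Again the left side of \eqref{e:cancel} tends to 1 and the right side to 0. This proves Proposition~\ref{p:forced}.

\section{A Regular Zero of the Second-Order Equations}
\label{a:quat}

We prove Proposition~\ref{p:regular}. Indices are now taken modulo $M$, and $F_{kn}=\omega^{kn}/\sqrt M$ with $\omega=e^{2\pi\sqrt{-1}/M}$. Note that $E(X,Y)=E(X,0)+E(0,Y)$, and that the first term is real-linear in $X$.

\subsection*{The Obstructions}

Expand a real matrix $C$ as $C_{kn}=\sum_bc_b(k)\omega^{bn}$, and let $\langle C,E\rangle=\sum_{k,n}C_{kn}E_{kn}$. With $W=YY^\dagger$, orthogonality of characters applied to \eqref{e:E} gives
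\begin{multline*}
\sum_nE_{kn}\omega^{bn}=X_{k,k-b}-X_{k+b,k}\\
+\sum_pY_{kp}\bar Y_{k,p-b}-\tfrac12\bigl(W_{k,k-b}+W_{k+b,k}\bigr).
\end{multline*}
In particular,
\[
\langle C,E(X,0)\rangle=\sum_{k,b}\bigl(c_b(k)-c_b(k-b)\bigr)X_{k,k-b}.
\]
The skew-Hermitian matrices span all matrices over $\mathbb C$. So this vanishes for every $X$ if and only if
\begin{equation}
c_b(k)=c_b(k-b)\quad\text{for all } k,b,
\label{e:periodic}
\end{equation}
that is, $c_b(k)$ depends only on $k$ modulo $\gcd(b,M)$. This is the known description of the defect of $F$ \cite{TZ}.

Suppose $C$ satisfies \eqref{e:periodic}. The two terms in $W$ then contribute equally to $\langle C,E\rangle$. By the symmetry of $Y$, $W_{k,k-b}=\sum_pY_{pk}\bar Y_{p,k-b}$. Exchanging the names of $k$ and $p$ in this contribution, we obtain
\begin{equation}
\langle C,E(0,Y)\rangle=\sum_{b,k,p}\bigl(c_b(k)-c_b(p)\bigr)Y_{kp}\bar Y_{k,p-b}.
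\label{e:form}
\end{equation}

\subsection*{Choice of the Zero}

Let $r_k=\cos(2\pi k/M)$ and $r'_k=\cos(\pi(2k-1)/M)$. Then $r_k=r_p$ exactly when $p\in\{k,-k\}$, and $r'_k=r'_p$ exactly when $p\in\{k,1-k\}$. Define the real symmetric matrix $Y_0$ by
\[
(Y_0)_{k,-k}=r_k,\qquad (Y_0)_{k,1-k}=r'_k ,
\]
with all other entries zero.

Each row of $Y_0$ is supported on two adjacent columns, so only $b\in\{0,1,-1\}$ contribute to \eqref{e:form} at $Y_0$. The terms with $b=\pm1$ vanish, because $c_{\pm1}$ is constant by \eqref{e:periodic}. The terms with $b=0$ cancel on exchanging $k$ and $p$. Thus $E(0,Y_0)$ is orthogonal to the orthogonal complement of the range of $E(\cdot,0)$. It therefore lies in that range, and there is an $X_0$ with $E(X_0,Y_0)=0$.

\subsection*{Surjectivity of the Differential}

Let $C$ be orthogonal to the range of the differential at $(X_0,Y_0)$. We must show that $C$ is orthogonal to $\mathcal Z$.

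Varying $X$ gives \eqref{e:periodic}. Varying $Y$ shows that the derivative of \eqref{e:form} at $Y_0$ vanishes in every complex symmetric direction. Its complex-linear and conjugate-linear parts then vanish separately. In the linear part, the coefficient of the $(k,p)$ entry of the direction is
\[
r_k\bigl(c_s(k)-c_s(p)\bigr)+r'_k\bigl(c_{s-1}(k)-c_{s-1}(p)\bigr),\quad s=k+p .
\]
Adding the coefficient of the $(p,k)$ entry, we find that for all $k$ and $p$,
\begin{multline}
(r_k-r_p)\bigl(c_s(k)-c_s(p)\bigr)\\
+(r'_k-r'_p)\bigl(c_{s-1}(k)-c_{s-1}(p)\bigr)=0 .
\label{e:key}
\end{multline}

Fix $b\ne0$ and any $k_0$. The numbers $\gcd(b,M)$ and $\gcd(b+1,M)$ are coprime. So we can choose $k$ congruent to $k_0$ modulo the first and to 0 modulo the second. Put $p=b+1-k$, so that $s=b+1$. Both $k$ and $p$ are multiples of $\gcd(s,M)$, and so the first term of \eqref{e:key} vanishes. Since $b\ne0$ we have $p\ne1-k$, so either $p=k$ or $r'_k\ne r'_p$. In both cases $c_b(k)=c_b(p)$. By \eqref{e:periodic}, this says
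\begin{equation}
c_b(k_0)=c_b(1-k_0)\quad\text{for all } k_0 \text{ and all } b\ne0 .
\label{e:reflect}
\end{equation}

The second term of \eqref{e:key} now vanishes for all $k$ and $p$. For $s\ne1$ this follows from \eqref{e:periodic} and \eqref{e:reflect}, and for $s=1$ from $r'_k=r'_{1-k}$. So the first term always vanishes as well. If $s\ne0$, then either $p=k$ or $r_k\ne r_p$, and hence $c_s(k)=c_s(p)=c_s(-k)$.

Combining this with \eqref{e:reflect} gives $c_b(k)=c_b(-k)=c_b(k+1)$ for every $b\ne0$. All these $c_b$ are therefore constant, and $C_{kn}$ is a function of $k$ plus a function of $n$. Such a matrix is orthogonal to $\mathcal Z$, which proves Proposition~\ref{p:regular}.

\end{document}
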